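\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Alt}{{\textstyle\bigwedge^{2}}}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\qp}{qp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dft}{def}

\title{Pythagoras Numbers and Quadratic Persistence of Segre Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sums of squares of real bilinear forms in $a+b$ variables. We show that the largest number of squares needed is $ab/\sqrt2+O(a+b)$, so the classical upper bound is asymptotically sharp. This follows from an exact formula for the quadratic persistence of $\PP^{a-1}\times\PP^{b-1}$, which we prove for all but finitely many pairs with $a,b\geq5$. We also show that the quadratic persistence is $\lceil 4b/3\rceil$ for $a=4$, as conjectured by Blekherman, Dunbar, and Zhou.
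\end{abstract}
\maketitle

\section{Introduction}

Let $A=\CC^a$ and $B=\CC^b$ with $a,b\geq2$. A \emph{biquadratic form} is a polynomial of bidegree $(2,2)$ on $A\times B$, or equivalently a quadratic form on the Segre variety $\PP(A)\times\PP(B)\subset\PP(A\otimes B)$. The \emph{Pythagoras number} $\py(a,b)$ is the smallest $r$ such that every sum of squares of real bilinear forms on $A\times B$ is a sum of $r$ such squares.

For a finite set $\Gamma$ of points on the Segre variety, let $V_\Gamma$ be the space of bilinear forms vanishing on $\Gamma$, and consider the kernel of multiplication
\[
I_\Gamma=\ker\left(\Sym^2V_\Gamma\longrightarrow \Sym^2A^*\otimes\Sym^2B^*\right).
\]
It consists of the quadrics that contain the projection of the Segre variety away from $\Gamma$. Following~\cite{BSSV}, the \emph{quadratic persistence} is
\[
\qp(a,b)=\min\{\,|\Gamma| \;:\; I_\Gamma=0\,\}.
\]
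The Pythagoras number satisfies
\begin{equation}\label{eq:bounds}
\py(a,b)\geq ab-\qp(a,b)
\qquad\text{and}\qquad
\binom{\py(a,b)+1}{2}\leq\binom{a+1}{2}\binom{b+1}{2}.
\end{equation}
The first inequality is due to Blekherman, Sinn, Smith, and Velasco~\cite{BSSV}. The second is the bound of Choi, Lam, and Reznick~\cite{CLR}, which is also an instance of the rank bound of Barvinok~\cite{Barvinok} and Pataki~\cite{Pataki}. A count of conditions gives $\qp(a,b)\geq(a-1)(b-1)-t(a,b)$, where
\[
t(a,b)=\max\left\{t\in\mathbb Z \;:\; \binom{t+1}{2}\leq\binom{a-1}{2}\binom{b-1}{2}\right\}.
\]

Few Pythagoras numbers are known exactly. For $a=2$ the Segre variety has minimal degree and $\py(2,b)=b+1$ by~\cite{BPSV}. Blekherman, Dunbar, and Zhou proved that $\qp(3,b)=b$ and $\py(3,b)=2b$ for $b\geq3$ in~\cite{BDZ}. Xu and Qi proved that $\py(5,5)=17$ in~\cite{XuQi}, where one can also find references on the case $a=4$ and on lower bounds from Zarankiewicz numbers. When both $a$ and $b$ grow, the leading term was left open. The bounds in \cite[Theorem~1.3]{BDZ} are
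\[
\left(1-\tfrac{1}{\sqrt2}\right)b^2+o(b^2)\leq\py(b,b)\leq\tfrac{1}{\sqrt2}\,b^2+o(b^2).
\]

The quadratic persistence was studied by computer in \cite[Theorem~3.10]{BDZ}. It agrees with the count of conditions in the fifteen cases tested there with $5\leq a\leq7$ and $a\leq b\leq11$. For $a=4$ the computations do not always match the count, and \cite[Conjecture~3.11]{BDZ} predicts that $\qp(4,b)=\lceil4b/3\rceil$. Note that the indices $(m,n)$ of~\cite{BDZ} are our $(a-1,b-1)$. For Veronese varieties, the value of $\dim I_\Gamma$ at general points is the subject of a conjecture of Iarrobino and Kanev~\cite{IK}, which Scheiderer used to bound Pythagoras numbers from below~\cite{Scheiderer}.

In this paper we show that $I_\Gamma$ has the expected dimension for general $\Gamma$ whenever $5\leq a\leq b$ and $b$ exceeds an absolute constant $b_0$. This determines the quadratic persistence in these cases, and it determines the leading term of the Pythagoras number. We also prove the conjecture for $a=4$. We do not compute $b_0$, and we do not find the exact value of $\py(a,b)$. Table~\ref{tab:results} lists the results together with the known cases $a=2,3$.

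We let the points collide in the first factor, which reduces the problem to spans of bivectors in quotients of the second factor. Collisions of points and specializations into subspaces are familiar tools in polynomial interpolation; see \cite{CM} for the former and \cite{AH,AOP} for the latter.

\begin{table}[h]
\def\arraystretch{1.5}
\centering
\caption{Quadratic persistence and Pythagoras numbers}
\label{tab:results}
\small
\begin{tabular}{|c|c|c|}
\hline
 & $\qp(a,b)$ & $\py(a,b)$\\
\hline
$a=2$ & $b-1$ \cite{BSSV} & $b+1$ \cite{BPSV}\\
\hline
$a=3\leq b$ & $b$ \cite{BDZ} & $2b$ \cite{BDZ}\\
\hline
$a=4$ & $\lceil4b/3\rceil$ (Theorem~\ref{thm:four}) & at least $\lfloor8b/3\rfloor$\\
\hline
$5\leq a\leq b$, $b\geq b_0$ & $(a-1)(b-1)-t(a,b)$ (Theorem~\ref{thm:main}) & $ab/\sqrt2+O(b)$ (Corollary~\ref{cor:py})\\
\hline
\end{tabular}
\end{table}

\section{General Points}

The quadrics containing the Segre variety form the space $\Alt A^*\otimes\Alt B^*$. An element $R$ of this space is the symmetric bilinear form on $A\otimes B$ with value $R(x,x';y,y')$ at $(x\otimes y,\,x'\otimes y')$. For $\Gamma=\{(x_1,y_1),\dots,(x_k,y_k)\}$, the form $R$ lies in $\Sym^2V_\Gamma$ exactly when every $x_i\otimes y_i$ is in its kernel. Thus $I_\Gamma$ is the annihilator of
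\[
S_\Gamma=\sum_{i=1}^k\,(x_i\wedge A)\otimes(y_i\wedge B)\ \subset\ \Alt A\otimes\Alt B.
\]
In particular $\dim I_\Gamma$ is upper semicontinuous in the points, and it does not increase when a point is added. Let $h(k)$ be its value for $k$ general points. Then $\qp(a,b)$ is the smallest $k$ with $h(k)=0$.

We recall the proof of the first inequality in \eqref{eq:bounds}, since it produces the long sums of squares.

\begin{lemma}[{\cite{BSSV}}]\label{lem:py}
If $h(k)=0$, then $\py(a,b)\geq ab-k$.
\end{lemma}

\begin{proof}
Real points are Zariski dense, so $I_\Gamma=0$ for some set $\Gamma$ of $k$ real points. Let $g$ be the sum of the squares of a real basis of $V_\Gamma$. In any expression of $g$ as a sum of real squares, each summand vanishes on $\Gamma$, so the Gram matrix of the expression lies in $\Sym^2V_\Gamma$. Since $I_\Gamma=0$, this Gram matrix is the one we started with. Its rank is $\dim V_\Gamma\geq ab-k$.
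\end{proof}

Let $\mu=(a-1)(b-1)$. For $0\leq k\leq\mu$, the \emph{virtual dimension} of $I_\Gamma$ is
\[
e(k)=\binom a2\binom b2-k\mu+\binom k2=\binom{\mu-k+1}{2}-\binom{a-1}{2}\binom{b-1}{2}.
\]
It is strictly decreasing in $k$, and $e(k)\leq0$ if and only if $k\geq\mu-t(a,b)$. The next lemma is the count of conditions from \cite[Corollary~3.7]{BSSV}.

\begin{lemma}\label{lem:count}
For $1\leq k\leq\mu$ we have $h(k-1)-h(k)\leq e(k-1)-e(k)$. Hence $h(k)-e(k)$ is nonnegative and nondecreasing in $k$.
\end{lemma}

\begin{proof}
The last summand of $S_\Gamma$ has dimension $\mu$. It shares with the sum of the other summands the vectors $(x_k\wedge x_i)\otimes(y_k\wedge y_i)$ for $i<k$. These are $k-1<\mu$ general decomposable tensors in $(x_k\wedge A)\otimes(y_k\wedge B)$, so they are independent. Thus $h(k-1)-h(k)\leq\mu-k+1=e(k-1)-e(k)$. The second statement follows because $h(0)=e(0)$.
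\end{proof}

We now describe the collision. Let $e_1,\dots,e_a$ be the standard basis of $A$. We call the elements of $[a]=\{1,\dots,a\}$ \emph{vertices}. Write $k=j_1+\dots+j_a$ with $j_q\geq0$. For each vertex $q$, choose general vectors $y_{q,0},\dots,y_{q,j_q-1}\in B$, and let $Y_q$ be their span. A \emph{star} is a pair $s=(q,\sigma)$ with $1\leq\sigma<j_q$. We call $q$ its \emph{origin} and $\sigma$ its \emph{size}, and we put
\[
\Omega_s=\spn\{\,y_{q,\sigma}\wedge y_{q,l}\;:\;0\leq l<\sigma\,\}\ \subset\ \Alt B.
\]
The total size of all the stars is $W=\sum_q\binom{j_q}{2}$.

The quotient of $\Alt A\otimes\Alt B$ by $\sum_q(e_q\wedge A)\otimes(Y_q\wedge B)$ is
\[
F=\bigoplus_{p<v}\,(e_p\wedge e_v)\otimes F_{pv},\qquad\text{where } F_{pv}=\Alt\bigl(B/(Y_p+Y_v)\bigr).
\]
Let $d_{pv}=\dim F_{pv}$. We say that a star is \emph{active} on the pair $\{p,v\}$ if its origin is neither $p$ nor $v$. If $s$ is not active, then $\Omega_s$ maps to zero in $F_{pv}$.

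\begin{lemma}\label{lem:collision}
Choose any vector $\xi_s\in A$ for each star $s$. Then $h(k)$ is at most the codimension in $F$ of the image of $\sum_s(\xi_s\wedge A)\otimes\Omega_s$.
\end{lemma}

\begin{proof}
Let $\Gamma(\varepsilon)$ consist of the points $(x_{q,l},y_{q,l})$, where
\[
x_{q,0}=e_q\qquad\text{and}\qquad x_{q,\sigma}=e_q+\varepsilon^{\,j_q-\sigma}\,\xi_{(q,\sigma)}\quad\text{for }\sigma\geq1.
\]
Every element of $(e_q\wedge A)\otimes(y_{q,l}\wedge B)$ is a limit of elements of $S_{\Gamma(\varepsilon)}$ as $\varepsilon\to0$. Now let $l<\sigma$, let $\omega=y_{q,\sigma}\wedge y_{q,l}$, and let $z\in A$. Both $(x_{q,\sigma}\wedge z)\otimes\omega$ and $(x_{q,l}\wedge z)\otimes\omega$ lie in $S_{\Gamma(\varepsilon)}$. Their difference, divided by $\varepsilon^{j_q-\sigma}$, tends to $(\xi_{(q,\sigma)}\wedge z)\otimes\omega$. Linear independence is an open condition, so for small $\varepsilon\neq0$ the dimension of $S_{\Gamma(\varepsilon)}$ is at least that of the span of all these limits. The claim follows by semicontinuity.
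\end{proof}

Suppose that $j_p+j_v\leq b$ for all $p\neq v$, so that $d_{pv}=\binom{b-j_p-j_v}{2}$. From the identity $\binom{n-j}{2}=\binom n2-j(n-1)+\binom j2$ we get
\begin{align}
d_{pv}&=\binom{b-j_p}{2}+\binom{b-j_v}{2}-\binom b2+j_pj_v,\label{eq:pair}\\
\sum_{v\neq p}d_{pv}&=(a-3)\binom{b-j_p}{2}-(b-j_p-1)(k-b)+W-\binom{j_p}{2},\label{eq:row}\\
\sum_{p<v}d_{pv}&=e(k)+(a-2)W.\label{eq:total}
\end{align}
A star of size $\sigma$ contributes at most $(a-2)\sigma$ dimensions to $F$. So \eqref{eq:total} says that the collision preserves the virtual dimension.

\begin{example}
Let $a=b=5$ and $k=8$, so $e(k)=0$. Take $(j_1,\dots,j_5)=(2,2,2,1,1)$. There are three stars, each of size one. We have $d_{45}=3$ and $d_{p4}=d_{p5}=1$ for $p\leq3$, and the other $d_{pv}$ are zero. Choose the vectors $\xi_s$ to be general in $\spn(e_4,e_5)$. For each $p\leq3$, the two stars with origin different from $p$ give two general vectors in $F_{p4}\oplus F_{p5}$. The three stars also give three general vectors in $F_{45}\cong\Alt\CC^3$. Hence $h(8)=0$. This recovers the bound $\py(5,5)\geq17$, which was obtained by rank computations in \cite{BDZ,XuQi}.
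\end{example}

\section{Four Variables}

When $a=4$, the determinant on $A$ produces quadrics that the count of conditions does not predict.

\begin{theorem}\label{thm:four}
For every $b\geq2$, we have $\qp(4,b)=\lceil4b/3\rceil$.
\end{theorem}

\begin{proof}
We first show that $h(k)>0$ for $k=\lceil4b/3\rceil-1$. Note that $k\geq b$ and $3k<4b$. Let $\Gamma$ be general. We claim that there is a linear map $\varphi:B\to A$ of rank at least two with $\varphi(y_i)\in\CC x_i$ for all $i$. If $k=b$, we take $\varphi(y_i)=x_i$. If $k>b$, we take any nonzero solution of these $3k$ linear conditions on $4b$ unknowns. It cannot have rank one, because it would then vanish on at least $k-1\geq b$ of the $y_i$, and these span $B$. Now
\[
R(x,x';y,y')=\det\bigl(x,\,x',\,\varphi(y),\,\varphi(y')\bigr)
\]
is a nonzero element of $I_\Gamma$.

Next let $k=\lceil4b/3\rceil$, and choose $j_1,\dots,j_4$ as equal as possible. Any three of them add up to at least $\lfloor3k/4\rfloor\geq b$, so any three of the spaces $Y_q$ span $B$. Take $\xi_s=e_{q+1}$ for every star $s$ with origin $q$, reading indices modulo $4$. The spaces $\Omega_s$ with origin $q$ together span $\Alt Y_q$, which maps onto both $F_{q+1,q+2}$ and $F_{q+1,q+3}$. As $q$ varies, all six pairs occur. Thus $h(k)=0$ by Lemma~\ref{lem:collision}.
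\end{proof}

\section{Skew-Symmetric Forms}

In this section we consider a single space $F_{pv}$. The images in $B/(Y_p+Y_v)$ of the vectors $y_{q,l}$ with $q\neq p,v$ are general. So we now let the $y_{q,l}$ be general vectors in $\CC^N$, with $q$ in an arbitrary finite set, and we ask when $\sum_{s\in\cS}\Omega_s\subset\Alt\CC^N$ has the expected dimension for a set $\cS$ of stars. Questions of this kind also arise as transversality questions for Schubert varieties in orthogonal Grassmannians~\cite{PS}. For our purposes a dimension count is enough.

\begin{lemma}\label{lem:codim}
Let $R$ be a skew-symmetric form of rank $\rho$ on $\CC^N$, and let $\lambda_1>\dots>\lambda_n$ be positive integers. Let $Z$ be the variety of tuples $(y_0,\dots,y_{\lambda_1})$ such that $R(y_{\lambda_i},y_l)=0$ for all $i$ and all $l<\lambda_i$.
\begin{enumerate}
\item If $\lambda_i+2(i-1)\leq\rho$ for all $i$, then $Z$ has codimension at least $\sum_i\lambda_i$.
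\item If $\lambda_i-\lambda_{i+2}\geq4$ for all $i\leq n-2$, then $Z$ has codimension at least $\sum_i\min(\lambda_i-1,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_i=y_{\lambda_i}$. We stratify $Z$ by the set
\[
D=\{\,i\;:\;z_i\notin\ker R+\spn(z_1,\dots,z_{i-1})\,\},
\]
and we let $r_i$ be the number of elements of $D$ smaller than $i$. Choose $z_1,\dots,z_n$ in this order. If $i\in D$, then $z_i$ is orthogonal to the earlier vectors, which amounts to $r_i$ independent linear conditions. If $i\notin D$, then $z_i$ lies in a given subspace of codimension $\rho-r_i$. Each of the remaining vectors $y_l$ then satisfies one independent linear condition for every $i\in D$ with $\lambda_i>l$. For a given $i$, the number of remaining vectors with $l<\lambda_i$ is $\lambda_i-(n-i)$. Since $\sum_{i\in D}(n-i)=\sum_{i=1}^nr_i$, the stratum has codimension at least
\[
c(D)=\sum_{i\in D}\bigl(r_i+\lambda_i-(n-i)\bigr)+\sum_{i\notin D}(\rho-r_i)=\sum_{i\in D}\lambda_i+\sum_{i\notin D}(\rho-2r_i).
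\]
Statement (1) follows because $r_i\leq i-1$.

For (2), let $m=|D|$. Then $\sum_{i\notin D}r_i=\sum_{i\in D}(n-i)-\binom m2$, so $c(D)-\sum_{i\in D}(\lambda_i+2i)$ depends on $D$ only through $m$. The hypothesis gives $\lambda_i+2i\geq\lambda_{i'}+2i'-1$ whenever $i\leq i'$. Comparing $D$ with the set $D_0$ of the last $m$ indices, we get
\[
c(D)\geq c(D_0)-m=\sum_{i\in D_0}(\lambda_i-1)+(n-m)\rho\geq\sum_{i=1}^n\min(\lambda_i-1,\rho).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:wedge}
Let $\cS_0\subset\cS$ be sets of stars, let $T$ be the total size of $\cS$, and let $\rho_0>0$. Suppose that the following hold.
\begin{enumerate}
\item For each origin, the sizes $\lambda_1>\lambda_2>\cdots$ of its stars in $\cS$ satisfy $\lambda_i+2(i-1)\leq\rho_0$.
\item For each origin, the sizes $\lambda_1>\lambda_2>\cdots$ of its stars in $\cS_0$ satisfy $\lambda_i-\lambda_{i+2}\geq4$.
\item For all positive integers $\rho<\rho_0$, we have $\sum_{(q,\sigma)\in\cS_0}\min(\sigma-1,\rho)\geq\rho N-\rho^2/2$.
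\end{enumerate}
Then $\sum_{s\in\cS}\Omega_s$ has dimension $\min\bigl(T,\binom N2\bigr)$ for general vectors $y_{q,l}\in\CC^N$.
\end{theorem}

\begin{proof}
If $T<\binom N2$, we add $\binom N2-T$ stars of size one, each with a new origin. It then suffices to show that the spaces $\Omega_s$ span $\Alt\CC^N$.

Fix an even number $\rho$ with $2\leq\rho\leq N$. The skew-symmetric forms of rank $\rho$ form a cone of dimension $\Delta=\rho N-\binom{\rho+1}{2}\leq\binom N2$. For one such form $R$, consider the tuples $(y_{q,l})$ for which $R$ annihilates every $\Omega_s$. They form a product with one factor for each origin. This product has codimension at least $\Delta$, by Lemma~\ref{lem:codim}(1) if $\rho\geq\rho_0$, and by Lemma~\ref{lem:codim}(2) applied to $\cS_0$ if $\rho<\rho_0$. The product does not change when $R$ is scaled, so the union over all $R$ of rank $\rho$ has codimension at least one. Hence for general vectors no nonzero form annihilates all the $\Omega_s$.
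\end{proof}

\section{Five or More Variables}

Let $5\leq a\leq b$. We divide the vertices into two \emph{sides}, the set $E$ of odd vertices and the set $E'$ of even vertices. So $|E|\geq3$ and $|E'|\geq2$. For a vertex $v$, let $P_v$ be the set of smaller vertices on the same side. A \emph{placement} of a set of stars on a set $P$ of vertices is a map from these stars to $P$ that sends no star to its own origin. For a set $\cS$ of stars, let $\dft_{pv}(\cS)$ be the codimension in $F_{pv}$ of the image of $\sum_{s\in\cS}\Omega_s$. The \emph{load} of $\cS$ on $\{p,v\}$ is the total size of its stars that are active on this pair.

Our aim is to give every pair a prescribed load, so that no condition is wasted. The next lemma allows us to use different placements for different pairs.

\begin{lemma}\label{lem:split}
Let $f$ be a placement of all the stars on $[a]$. For each vertex $v$, let $f_v$ be a placement of $f^{-1}(P_v)$ on $P_v$. Let $g$ be a placement of $f^{-1}(E)$ on $E$, and for each $v\in E$ let $g_v$ be a placement of $f^{-1}(E')$ on $E'$. Put
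\[
\cS_{pv}=\begin{cases}
f^{-1}(v)\cup f_v^{-1}(p)&\text{if }p\in P_v,\\
g^{-1}(v)\cup g_v^{-1}(p)&\text{if }v\in E\text{ and }p\in E'.
\end{cases}
\]
Then $h(k)\leq\sum\dft_{pv}(\cS_{pv})$, where the sum is over all pairs.
\end{lemma}

\begin{proof}
For $P\subset[a]$, let $A_P=\spn\{e_p:p\in P\}$. In Lemma~\ref{lem:collision}, choose $\xi_s$ to be general in $A_E$ or in $A_{E'}$ according to the side of $f(s)$. The cokernel in that lemma is then a direct sum of three parts, corresponding to $\Alt A_E$, $\Alt A_{E'}$, and $A_E\wedge A_{E'}$. By semicontinuity, we can bound the dimension of each part by specializing the $\xi_s$, and we can do this differently for each part.

For the third part, specialize $\xi_s$ to $e_{g(s)}$ for $s\in f^{-1}(E)$. The cokernel splits further into one summand for each $v\in E$, corresponding to $e_v\wedge A_{E'}$. To bound this summand, specialize $\xi_s$ to $e_{g_v(s)}$ for $s\in f^{-1}(E')$. We get $\sum_{p\in E'}\dft_{pv}(\cS_{pv})$.

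For the first two parts, let $P$ be an initial segment of a side. Let $c(P)$ be the codimension in $\bigoplus_{\{p,p'\}\subset P}F_{pp'}$ of the image of $\sum_{s\in f^{-1}(P)}(\xi_s\wedge A_P)\otimes\Omega_s$, for general $\xi_s\in A_P$. Write $P=P_v\cup\{v\}$. Specialize $\xi_s$ to $e_v$ if $f(s)=v$, and to a general vector of $A_{P_v}$ otherwise. The cokernel splits into a summand of dimension $c(P_v)$ and a summand corresponding to $e_v\wedge A_{P_v}$. We bound the latter by specializing $\xi_s$ to $e_{f_v(s)}$ for $s\in f^{-1}(P_v)$. This gives $c(P)\leq c(P_v)+\sum_{p\in P_v}\dft_{pv}(\cS_{pv})$, and induction finishes the proof.
\end{proof}

From now on $b$ is sufficiently large, and all constants implied by $O(\cdot)$ are absolute. In particular they do not depend on $a$. Let $k$ be either $\mu-t(a,b)$ or $\mu-t(a,b)-1$. Then $|e(k)|\leq ab$. Put
\[
j=\frac ka\qquad\text{and}\qquad\theta=\frac{2(a-2)}{a-1}\in\left[\tfrac32,2\right).
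\]
We have $t(a,b)=\frac12\sqrt\theta\,(a-1)b+O(a)$ and $a/(a-1)=2-\theta/2$. Therefore
\begin{equation}\label{eq:j}
j=\frac{b}{2+\sqrt\theta}+O(1)\qquad\text{and}\qquad b-2j=\sqrt\theta\,j+O(1).
\end{equation}
We choose integers $j_q=j+O(1)$ with sum $k$ such that
\begin{equation}\label{eq:congruence}
\sum_{q\in E}(b-j_q-1)\equiv0\pmod{a-3}.
\end{equation}
For this, start with numbers that are as equal as possible, and transfer fewer than $a-3$ units from $E'$ to $E$, spread evenly over each side.

Next we choose an integer \emph{target} $m_{pv}$ for each pair. If the pair meets $E$, we set $m_{pv}=d_{pv}$. On the pairs inside $E'$, we let the differences $d_{pv}-m_{pv}$ be as equal as possible with sum $e(k)$. By \eqref{eq:total},
\begin{equation}\label{eq:targets}
m_{pv}=d_{pv}+O(b),\qquad\sum_{p<v}m_{pv}=(a-2)W,\qquad\sum_{p<v}\max(0,d_{pv}-m_{pv})=\max(0,e(k)).
\end{equation}

The \emph{cyclic placement} sends the star $(q,\sigma)$ to the vertex $q+\tau$ modulo $a$, where $1\leq\tau\leq a-1$ and $\tau\equiv\sigma\pmod{a-1}$. It has the following properties.
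\begin{itemize}
\item[(C1)] Each vertex receives at most one star of each size, and exactly one of each size below $\min_qj_q$. The sizes of the stars sent from $q$ to $p$ are the members of one residue class modulo $a-1$ between $1$ and $j_q-1$.
\item[(C2)] For $q\in E$, the stars sent from $q$ to $E$ have total size $\frac{|E|-1}{a-1}\binom{j_q}{2}+O(b)$.
\item[(C3)] Let $p$ be a vertex, and let $H$ be a nonempty set obtained from a side by removing $p$, if it is there, and at most one more vertex. Then $p$ receives at least $j/12-O(1)$ stars that have size at least $j/2$ and origin in $H$.
\end{itemize}
Property (C1) is immediate. For the other two, let $\sigma$ run through $x$ consecutive values. The position of $(q,\sigma)$ runs cyclically through the vertices other than $q$, and the origin of the star of size $\sigma$ at $p$ runs cyclically through the vertices other than $p$. The sides alternate around the cycle, except possibly between $a$ and $1$. So the origin lies in $H$ for $x|H|/(a-1)+O(1)$ of these values, and $|H|/(a-1)\geq1/6$. This gives (C3). The same count for the position and the set $E\setminus\{q\}$ gives (C2) by partial summation.

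We set aside some small stars for fine adjustments. Let $w=\lceil3\sqrt b\,\rceil$. A \emph{dial} with origin $q$ and \emph{ends} $p,p'$ consists of $2w$ stars with origin $q$ and consecutive sizes, of which $w$ are to be placed at $p$ and $w$ at $p'$. The total size placed at $p$ can be any of $w^2+1$ consecutive integers. We fix a \emph{neutral} position that attains a middle value. Starting from there, we can \emph{turn} the dial to transfer any integer amount up to $4b$ from either end to the other.

We make one dial for each choice of distinct $q,p,p'\in[a]$ that lie among five consecutive integers. Each vertex is involved in $O(1)$ dials. So we can make the dials disjoint, using only stars of size $O(\sqrt b)$. Each dial has total size $O(b)$.

We call a placement on $P$ \emph{nearly cyclic} if every dial star in its domain is at an end of its dial, and at each $p\in P$ the set of non-dial stars differs from the one in the cyclic placement by $O(1)$ elements. Each placement below is obtained from the cyclic one in a bounded number of steps, and the constant in each step depends only on the preceding one. Property (C3) remains valid for nearly cyclic placements.

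\begin{lemma}\label{lem:block}
Let $p\neq v$. Suppose that $\cS$ is the disjoint union of the set of stars at $p$ in one nearly cyclic placement and the set of stars at $v$ in another. Let $L$ be the load of $\cS$ on $\{p,v\}$. Then
\[
L=d_{pv}+O(b)\qquad\text{and}\qquad\dft_{pv}(\cS)=\max(0,d_{pv}-L).
\]
\end{lemma}

\begin{proof}
Let $N=b-j_p-j_v$, which is $\sqrt\theta\,j+O(1)$ by \eqref{eq:j}. Let $\mathcal C$ be the set of active stars that the cyclic placement sends to $p$ or $v$. By (C1), for $0\leq x\leq j$ the number of stars in $\mathcal C$ of size greater than $x$ is
\[
2(j-x)-\frac{2(j-x)}{a-1}+O(1)=\theta(j-x)+O(1).
\]
We discard the inactive stars from $\cS$. Then $\cS$ differs from $\mathcal C$ by $O(\sqrt b)$ stars of total size $O(b)$. Summing over $x$ gives $L=\theta j^2/2+O(b)=\binom N2+O(b)$.

For the second statement we apply Theorem~\ref{thm:wedge} with $\cS_0=\cS\cap\mathcal C$ and $\rho_0=1.1j$. For each origin, the sizes in $\cS_0$ lie in two residue classes modulo $a-1\geq4$. This gives condition (2). It also shows that at most $(j-\lambda)/2+O(\sqrt b)$ stars of $\cS$ with a given origin have size at least $\lambda$. Hence $\lambda_i+2i\leq j+O(\sqrt b)$, which gives condition (1).

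It remains to check (3). For $\rho\leq j$, its left side is
\[
\sum_{x=1}^{\rho}\#\{(q,\sigma)\in\cS_0:\sigma>x\}=\rho\left(\theta j-\frac{\theta\rho}{2}+O(\sqrt b)\right).
\]
Subtracting $\rho N-\rho^2/2$ leaves
\[
\rho\left((\theta-\sqrt\theta)j-\frac{(\theta-1)\rho}{2}+O(\sqrt b)\right)\geq\rho\left(\frac{(\sqrt\theta-1)^2}{2}\,j-O(\sqrt b)\right)>0.
\]
For $j<\rho<\rho_0$, the left side of (3) is at least $N^2/2-O(b^{3/2})$, and the right side is $N^2/2-(N-\rho)^2/2$. Since $\sqrt\theta>1.22$, we have $N-\rho\geq j/10$, so (3) holds here as well.
\end{proof}

Given a placement, we write $L(p,v)$ for the load on $\{p,v\}$ of the set of stars at $p$ or $v$. We first match loads and targets in total on each of the three parts that appeared in the proof of Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:sides}
There is a nearly cyclic placement $f_0$ of all the stars, in which every dial with both ends on the same side is neutral, such that $\sum L(p,v)=\sum m_{pv}$ when the sums are taken over the pairs inside $E$, over the pairs inside $E'$, or over the pairs joining $E$ to $E'$.
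\end{lemma}

\begin{proof}
Let $\alpha=|E|$. For any placement of all the stars, let $\ell_p$ be the total size at $p$, let $X=\sum_{p\in E}\ell_p$, and let $U$ be the total size of the stars whose origin and position are both in $E$. Each star is active on $a-2$ of the pairs that contain its position. Hence
\begin{gather*}
\sum_{p<v}L(p,v)=(a-2)W,\qquad\sum_{\{p,v\}\subset E}L(p,v)=(\alpha-1)X-U,\\
\sum_{v\neq p}L(p,v)=(a-3)\ell_p+W-\binom{j_p}{2}.
\end{gather*}
Let $\eta=(k-b)/(a-3)$, and define
\[
\ell_p^*=\binom{b-j_p}{2}-(b-j_p-1)\eta,\qquad X^*=\sum_{p\in E}\ell_p^*,\qquad U^*=(\alpha-1)X^*-\sum_{\{p,v\}\subset E}d_{pv}.
\]
By \eqref{eq:congruence}, both $X^*$ and $U^*$ are integers. Equation \eqref{eq:row} now reads
\begin{equation}\label{eq:rowstar}
\sum_{v\neq p}d_{pv}=(a-3)\ell_p^*+W-\binom{j_p}{2}.
\end{equation}
It suffices to achieve $X=X^*$ and $U=U^*$. Indeed, the sum over the pairs inside $E$ is then correct by the definition of $U^*$. The sum over the pairs joining $E$ to $E'$ is correct by adding \eqref{eq:rowstar} over $p\in E$, and the remaining sum is correct by \eqref{eq:targets}.

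We start from the cyclic placement of the non-dial stars, with all dials neutral. We claim that $X-X^*$ and $U-U^*$ are $O(ab)$. By Lemma~\ref{lem:block} and \eqref{eq:rowstar}, we have $\ell_p=\ell_p^*+O(b)$, which proves the claim for $X$. For $U$, put $u_{pv}=\ell_p^*+\ell_v^*-d_{pv}$, so that $U^*$ is the sum of the $u_{pv}$ over the pairs inside $E$. By \eqref{eq:pair},
\[
u_{pv}=\binom b2-(2b-2)\eta+\eta^2-(j_p-\eta)(j_v-\eta).
\]
Since $\eta-j=(3j-b)/(a-3)=O(b/a)$ and $a\leq b$, any two of the numbers $u_{pv}$ differ by $O(b/a)$. Adding \eqref{eq:rowstar} over all $p$ and using \eqref{eq:total}, we get $\sum_p\ell_p^*=W+2e(k)/(a-3)$. Thus $\sum_{p<v}u_{pv}=W+O(ab)$, and
\[
U^*=\frac{\alpha(\alpha-1)}{a(a-1)}\,W+O(ab).
\]
The same estimate holds for $U$ by (C2), because $\binom{j_q}{2}=W/a+O(b)$. This proves the claim.

We now have to change two quantities by prescribed integers of order $O(ab)$: the total size $U$ on $E$ of the stars with origin in $E$, and the total size $X-U$ on $E$ of the stars with origin in $E'$. For each of them, we move stars of size at least $j/2$ with such an origin from one side to the other, until the error is at most $b$. By (C3), this can be done by taking $O(1)$ stars from each vertex. Every vertex has at least two vertices of the opposite side within distance three, and we send each star to one of these that is not its origin. So the placement remains nearly cyclic. Finally we remove the two errors by turning the dials with ends $1,2$ and origins $3$ and $4$.
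\end{proof}

All the remaining adjustments take place within one side, and they follow from a single lemma.

\begin{lemma}\label{lem:balance}
Let $p_1<\dots<p_n$ be consecutive vertices of one side. Consider a nearly cyclic placement on them that contains, in neutral position, every dial with ends $p_i,p_{i+1}$. For $1\leq i\leq n$, suppose that we are given integers $\gamma_i$ and $T_i$ with $1\leq\gamma_i\leq a$, and a function $w_i:[a]\to\mathbb Z$. Put $\delta_0=0$ and
\[
\delta_i=\frac{1}{\gamma_i}\Bigl(\sum w_i(q)\,\sigma-T_i\Bigr),
\]
where the sum is over the stars $(q,\sigma)$ at $p_1,\dots,p_i$. Assume the following.
\begin{enumerate}
\item We have $\delta_n=0$ and $\delta_i-\delta_{i-1}=O(b)$ for all $i$.
\item All vertices $q$ of the opposite side, with at most one exception, satisfy $w_i(q)=\gamma_i$ for all $i$.
\item For each $i<n$, some dial with ends $p_i,p_{i+1}$ has an origin $q$ with $w_i(q)=\gamma_i$. If $\gamma_i>1$, then another such dial has an origin $q$ with $w_i(q)=\gamma_i\pm1$.
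\end{enumerate}
Then there is a nearly cyclic placement of the same stars on the same vertices with all $\delta_i=0$.
\end{lemma}

\begin{proof}
Call a star \emph{free} if its size is at least $j/2$ and its origin is a nonexceptional vertex in (2). A free star may be placed at any $p_i$. Using (C3), we remove $K$ free stars from each $p_i$, where $K$ is a constant with $Kj/2>|\delta_i-\delta_{i-1}|$ for all $i$. Let $R_i$ be the total size removed from $p_1,\dots,p_i$, minus $\delta_i$. Then $R_0=0$, the increments $R_i-R_{i-1}$ are positive and $O(b)$, and $R_n$ is the total size removed. List the removed stars in any order, and put them back so that $p_1,\dots,p_i$ together receive the longest initial part of the list of total size at most $R_i$. Each vertex receives $O(1)$ stars. The new placement has $\delta_n=0$ and $|\delta_i|\leq b$ for all $i$.

For $i<n$, we write the integer $-\gamma_i\delta_i$ as $\gamma_iu+(\gamma_i\pm1)u'$, with the sign from (3) and with integers $u,u'$ such that $0\leq u'<\gamma_i$. Then $|u|\leq2b$ and $u'\leq b$, and $u'=0$ if $\gamma_i=1$. We turn the dials in (3) so as to transfer the amounts $u$ and $u'$ from $p_{i+1}$ to $p_i$. This makes $\delta_i=0$ and does not change the other $\delta_{i'}$.
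\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $b_0$ such that the following holds whenever $5\leq a\leq b$ and $b\geq b_0$. For every $k\leq(a-1)(b-1)$, a general set $\Gamma$ of $k$ points on the Segre variety satisfies
\[
\dim I_\Gamma=\max\left\{0,\ \binom a2\binom b2-k(a-1)(b-1)+\binom k2\right\}.
\]
In particular, $\qp(a,b)=(a-1)(b-1)-t(a,b)$.
\end{theorem}

\begin{proof}
Since $h$ is nonincreasing, by Lemma~\ref{lem:count} it suffices to show that $h(k)\leq\max(0,e(k))$ for the two values of $k$ fixed above. Starting from the placement $f_0$ of Lemma~\ref{lem:sides}, we will construct nearly cyclic placements $f,f_v,g,g_v$ as in Lemma~\ref{lem:split} such that every $\cS_{pv}$ has load $m_{pv}$. Lemmas~\ref{lem:split} and~\ref{lem:block} and equation \eqref{eq:targets} then give
\[
h(k)\leq\sum_{p<v}\max(0,d_{pv}-m_{pv})=\max(0,e(k)).
\]
At every stage, each load differs from its target by $O(b)$, by Lemma~\ref{lem:block} and \eqref{eq:targets}.

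We first construct $f$, treating the two sides separately. Let $p_1<\dots<p_n$ be the vertices of a side. We apply Lemma~\ref{lem:balance} to the restriction of $f_0$ to this side. For $i\geq2$, let $\gamma_i=i-1$, let $T_i$ be the sum of the targets of the pairs inside $\{p_1,\dots,p_i\}$, and let
\[
w_i(q)=\begin{cases}i-2&\text{if }q\in\{p_1,\dots,p_i\},\\ i-1&\text{otherwise.}\end{cases}
\]
For $i=1$, take $\gamma_1=1$ and $w_1=1$, and choose $T_1$ so that $\delta_1=0$. For every $i$, the number $(i-1)\delta_i$ is the sum of $L(p,v)-m_{pv}$ over the pairs inside $\{p_1,\dots,p_i\}$. This sum is $O(i^2b)$, and it changes by $O(ib)$ from $i-1$ to $i$, so $\delta_i-\delta_{i-1}=O(b)$. We have $\delta_n=0$ by Lemma~\ref{lem:sides}. Condition (2) is clear, and for (3) we use the dials with origins $p_i+1$ and $p_{i-1}$. We obtain a placement $f$, which puts every star on the same side as $f_0$ does, such that
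\begin{equation}\label{eq:same}
\sum_{p\in P_v}L(p,v)=\sum_{p\in P_v}m_{pv}\qquad\text{for every vertex }v.
\end{equation}

Next we construct $g$. We return to $f_0$ and keep it fixed on $E'$. For $v\in E$, a star $(q,\sigma)$ at $v$ contributes $|E'|\sigma$ to $\sum_{p\in E'}L(p,v)$ if $q\in E$, and it contributes $(|E'|-1)\sigma$ if $q\in E'$. We apply Lemma~\ref{lem:balance} on $E=\{p_1<\dots<p_n\}$, with these coefficients as $w_i(q)$ and with $\gamma_i=|E'|-1$. The contribution of the stars on $E'$ is fixed. So we can choose $T_i$ such that $\gamma_i\delta_i$ is always the sum of $L(p,v)-m_{pv}$ over $p\in E'$ and $v\in\{p_1,\dots,p_i\}$. Condition (1) holds by Lemma~\ref{lem:sides} and the estimate on the loads, and (2) is clear. For (3) we use the dial with origin $p_i+1$ and a dial with origin $p_{i-1}$ or $p_{i+2}$, which exists since $|E|\geq3$. We obtain a placement $g$ such that, with $g$ on $E$ and $f_0$ on $E'$,
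\begin{equation}\label{eq:mixed}
\sum_{p\in E'}L(p,v)=\sum_{p\in E'}m_{pv}\qquad\text{for every }v\in E.
\end{equation}

Finally we construct $f_v$ and $g_v$ for a fixed $v$. For $f_v$, we take $P=P_v$ and start from $f$, after resetting to neutral the dials with both ends in $P$. This does not affect \eqref{eq:same} for our $v$. For $g_v$, we take $P=E'$ and start from $g$ at $v$ and $f_0$ on $P$. In both cases the stars at $v$ stay where they are. We apply Lemma~\ref{lem:balance} on $P=\{p_1<\dots<p_n\}$ with $\gamma_i=1$, with $w_i(v)=0$, and with $w_i(q)=1$ for $q\neq v$. We choose $T_i$ such that
\[
\delta_i=\sum_{l\leq i}\bigl(L(p_l,v)-m_{p_lv}\bigr).
\]
Condition (1) follows from \eqref{eq:same} or \eqref{eq:mixed}, and the only possible exception in (2) is $v$. For (3) we use the dial with origin $p_i+1$, unless $v=p_i+1$. In that case $p_i$ is even, and we use the origin $p_i-1$. The resulting placement has $L(p,v)=m_{pv}$ for all $p\in P$, as desired.
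\end{proof}

\begin{corollary}\label{cor:py}
For $5\leq a\leq b$ and $b\geq b_0$, we have $\py(a,b)\geq a+b-1+t(a,b)$. Consequently
\[
\py(a,b)=\frac{ab}{\sqrt2}+O(a+b)
\]
uniformly for all $a,b\geq2$, and for all sufficiently large $b$,
\[
\frac{b^2}{\sqrt2}-\frac b8-2\ \leq\ \py(b,b)\ \leq\ \frac{b^2+b}{\sqrt2}.
\]
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:py}. The definition of $t(a,b)$ and the second inequality in \eqref{eq:bounds} give
\[
t(a,b)\geq\sqrt{\tfrac12(a-1)(a-2)(b-1)(b-2)}-\tfrac32
\qquad\text{and}\qquad
\py(a,b)\leq\sqrt{\tfrac12a(a+1)b(b+1)}.
\]
Both right sides are $ab/\sqrt2+O(a+b)$. In the cases that Theorem~\ref{thm:main} does not cover, $\min(a,b)$ is bounded, so $\py(a,b)\leq ab=O(a+b)$. For $a=b$ the lower bound is $2b-\frac52+(b-1)(b-2)/\sqrt2$, which is at least $b^2/\sqrt2-b/8-2$.
\end{proof}

\begin{remark}
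Together with the cases $a\leq3$, Theorems~\ref{thm:four} and~\ref{thm:main} determine the quadratic persistence of all but finitely many Segre products of two projective spaces. We do not know of a pair with $a,b\geq5$ for which the formula in Theorem~\ref{thm:main} fails. The lower bound on $\py(a,b)$ is sharp at $(5,5)$ by~\cite{XuQi}, but for large $a$ and $b$ the error term in Corollary~\ref{cor:py} remains undetermined.
\end{remark}

\end{document}
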